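\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nb}{\overline\nabla}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fq}{\mathfrak q_s}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ {\bf #1}}

\title[Waves with an unobserved Neumann boundary]{Carleman estimate and Lipschitz stability for the wave equation with an unobserved Neumann boundary}
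\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global Carleman estimate for the wave equation with a Neumann or Robin boundary condition under the geometric hypothesis used for the Dirichlet condition. The spatial weight is strictly convex and has no critical point, and no observation is required where its outward normal derivative is negative. We assume neither that this derivative vanishes nor that the weight is pseudo-convex within the boundary, and no power of the large parameter is lost. In particular, the estimate applies around every smooth, strictly star-shaped, sound-hard obstacle. The main ingredient is a trace inequality for the tangential term of the Carleman identity. We obtain it by reducing the problem, in a boundary layer, to a Schr\"odinger equation with a weight that is spatially constant on the boundary. As applications, we establish Lipschitz stability for an inverse source problem, observability for arbitrary bounded lower order coefficients with an explicit dependence on their norms, and exact boundary controllability.
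\end{abstract}

\maketitle

\section{Introduction}

The pressure of a sound wave satisfies the wave equation, and its normal derivative vanishes on a rigid wall. In control and identification problems, such a wall is often out of reach. It may be, for instance, the surface of a solid body immersed in the medium. One would then like to estimate the wave without any measurement on the wall.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary $\Gamma=\Gamma^0\cup\Gamma^1$, where $\Gamma^0$ and $\Gamma^1$ are closed and disjoint. One of them may be empty. We equip $\overline\Omega$ with a smooth Riemannian metric. The operators $\nabla$, $\nabla^2$, $\Delta$, $\nabla_\Gamma$, the outward unit normal $\nu$ and the measures $\mathrm dx$, $\mathrm dS$ refer to this metric. We study the system
\begin{equation}\label{sys}
\begin{cases}
\pt^2y-\Delta y+B(x,t)\cdot\nabla_{t,x}y+q(x,t)y=f,&\text{in }\Omega\times(0,T),\\
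\pnu y+\alpha(x)y=0,&\text{on }\Gamma^1\times(0,T),\\
y=0,&\text{on }\Gamma^0\times(0,T),
\end{cases}
\end{equation}
with real coefficients $B,q\in L^\infty$ and $\alpha\in C^\infty(\Gamma^1)$. The Neumann condition is the case $\alpha=0$.

When $\Gamma^1=\varnothing$, the Carleman theory of \eqref{sys} is classical \cite{BDE13,BY17,Im02}. Given a strictly convex function $\psi_0$ without critical points, such as $|x-x_0|^2$ with $x_0\notin\overline\Omega$, it suffices to observe the part of the boundary where $\pnu\psi_0>0$. Our aim is to decide whether the same sign condition is enough for the Neumann problem. The obstruction is the boundary integral of $\pnu\psi_0\,(|\nabla_\Gamma y|^2-|\pt y|^2)$. It vanishes under the Dirichlet condition. Under the Neumann condition it has no sign, and the trace theorem does not control it by the interior terms.

Carleman estimates for the Neumann problem were developed by Tataru \cite{Ta96}, Isakov and Yamamoto \cite{IsY00}, Lasiecka, Triggiani and Zhang \cite{LTZ00}, and Imanuvilov \cite{Im02}. See \cite{IY01,Liu} for inverse problems. To our knowledge, all available estimates need an extra hypothesis on the unobserved Neumann boundary. Either $\pnu\psi_0=0$ there, as in \cite{LTZ00,Liu}, or the weight is pseudo-convex within the boundary as well. Neither hypothesis can hold on a whole component of $\Gamma$ (Remark \ref{rem:max}), so even a rigid ball is excluded. For smooth time-independent coefficients, observability is covered by the microlocal theory of Bardos, Lebeau and Rauch \cite{BLR92}, and annuli with various inner boundary conditions are treated by resolvent estimates in \cite{BDEM22}. These methods do not give Carleman estimates. Moreover, Liao, L\"u and Zhang \cite{LLZ26} have recently shown that geometric control does not imply observability when the potential depends on time.

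Our starting point is the work of Chorfi, El Guermai, Maniar and Zouhair \cite{CEMZ} on kinetic boundary conditions. They use a weight that is spatially constant on the unobserved boundary and has a negative normal derivative there. It is built from the gauge of a convex obstacle, following \cite{BMO07,MM23}. With this choice the boundary terms are favorable, except for a tangential quadratic form. They absorb that form by a second estimate, which comes from the surface wave equation when the surface speed exceeds the bulk speed.

We answer the above question affirmatively (Theorem \ref{thm:carleman}). There is no surface equation in \eqref{sys}, and the tangential form is absorbed by a new trace inequality (Proposition \ref{prop:trace}). To prove it, we bring a general weight to a model form, which resembles the one used in \cite{CEMZ}. Flowing the solution by the tangential operator for an auxiliary time $\theta$ turns the tangential variation of the weight into a quadratic function of $\theta$. In the boundary layer, the weight becomes a multiple of the distance to the boundary plus this quadratic function. The equation becomes a one-dimensional Schr\"odinger equation with a linear potential, and pseudo-convexity says exactly that the weight grows along its escaping waves. The scale of the layer and the model equation are classical in diffraction theory \cite{Fo65}. The same scale governs the sharp trace regularity of waves \cite{Ta98}.

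Section \ref{sec2} introduces the spaces and the weights. The Carleman estimate is proved in Section \ref{sec3}. It is applied to an inverse source problem in Section \ref{sec4}, and to observability and control in Section \ref{sec5}. Section \ref{sec6} lists some remaining questions.

\section{General setting}\label{sec2}

\subsection{Functional spaces}
Set $P=\pt^2-\Delta$ and $\mathcal E=\{y\in H^1(\Omega):y=0\text{ on }\Gamma^0\}$. For initial data in $\mathcal E\times L^2(\Omega)$ and $f\in L^2(\Omega\times(0,T))$, system \eqref{sys} has a unique variational solution in $C([0,T];\mathcal E)\cap C^1([0,T];L^2(\Omega))$. We call it a finite energy solution. Its normal derivative belongs to $L^2(\Gamma^0\times(0,T))$, see \cite{LLT86}. Let
\[
\mathsf E(t)=\|\nabla_{t,x}y(t)\|_{L^2(\Omega)}^2+(1+\|q\|_\infty)\|y(t)\|_{L^2(\Omega)}^2 .
\]
The energy identity, the trace theorem and Gronwall's lemma give
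\begin{equation}\label{energy}
\mathsf E(t)\le e^{C(1+\|B\|_\infty+\|q\|_\infty^{1/2})}\left(\mathsf E(t')+\|f\|_{L^2(\Omega\times(0,T))}^2\right),\qquad t,t'\in[0,T].
\end{equation}

\subsection{Weight functions}
Throughout the paper, $\psi_0\in C^\infty(\overline\Omega)$ satisfies, for some $\rho>0$,
\begin{equation}\label{hyp}
\nabla^2\psi_0(\xi,\xi)\ge2\rho|\xi|^2\quad\text{for all }\xi,\qquad \nabla\psi_0\ne0\quad\text{in }\overline\Omega .
\end{equation}
The observation regions are $\gamma^0=\{x\in\Gamma^0:\pnu\psi_0(x)>0\}$ and a relatively open set $\gamma^1\subset\Gamma^1$ such that
\begin{equation}\label{gamma}
\gamma^1\supset\{x\in\Gamma^1:\pnu\psi_0(x)\ge0\}.
\end{equation}
For a time interval $I$, the measurement is the possibly infinite quantity
\[
\cO_I(y)^2=\int_I\int_{\gamma^0}|\pnu y|^2\dd S\dd t+\int_I\int_{\gamma^1}\left(|y|^2+|\pt y|^2+|\nabla_\Gamma y|^2\right)\dd S\dd t .
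\]

\begin{remark}\label{rem:ex}
Consider the Euclidean metric.

$\bullet$ Let $\Omega=\Omega_0\setminus\overline{\Omega_1}$ with $0\in\Omega_1\Subset\Omega_0$, $\Gamma^k=\partial\Omega_k$, and $x\cdot\nu<0$ on $\Gamma^1$. Thus the obstacle $\Omega_1$ is strictly star-shaped. Then $\psi_0=|x|^2$, $\rho=1$ and $\gamma^1=\varnothing$ are admissible. If $\Omega_1$ is strongly convex, one may also take the squared gauge of $\Omega_1$, as in \cite{CEMZ}.

$\bullet$ Let $\Gamma^0=\varnothing$ and $x_0\notin\overline\Omega$. Then any neighborhood $\gamma^1$ of $\{x\in\Gamma:(x-x_0)\cdot\nu\ge0\}$ is admissible, whatever the shape of the rest of $\Gamma$.
\end{remark}

We fix $0<\beta<\rho$ and define
\begin{equation}\label{weight}
\psi(x,t)=\psi_0(x)-\beta t^2,\qquad\varphi=e^{\lambda\psi},\qquad\text{with a fixed }\ \lambda>\frac{(\rho+\beta)^2}{(\rho-\beta)\min_{\overline\Omega}|\nabla\psi_0|^2}.
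\end{equation}
For a space-time vector $V=(V_0,V')$, we write $\langle V,V\rangle=|V'|^2-V_0^2$ and $|V|^2=|V'|^2+V_0^2$. We denote by $\nb$, $\nb^2$ and $\Box=-P$ the gradient, the Hessian and the d'Alembertian of this Lorentzian metric. By \eqref{hyp},
\begin{equation}\label{convex}
\nb^2\varphi(V,V)\ge\lambda\varphi\left[(\rho+\beta)\langle V,V\rangle+(\rho-\beta)|V|^2+\lambda\langle\nb\psi,V\rangle^2\right].
\end{equation}

\begin{remark}\label{rem:max}
Let $\Sigma$ be a component of $\Gamma$ and let $x$ maximize $\psi_0$ on $\Sigma$. Then $\pnu\psi_0(x)\ne0$, since $\nabla\psi_0(x)\neq0$. Also, $\varphi|_{\Sigma\times\R}$ has a maximum at $(x,0)$. Hence it is not strongly pseudo-convex there for the wave operator of $\Sigma\times\R$.
\end{remark}

\section{Carleman estimate}\label{sec3}

We write $\Omega_T=\Omega\times(-T,T)$, and similarly $\Gamma_T$, $\Gamma_T^k$ and $\gamma_T^k$. The main result of the paper is the following.

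\begin{theorem}\label{thm:carleman}
Assume \eqref{hyp}--\eqref{weight} and let $T>0$. There exist $C,s_1>0$ such that
\begin{align}\label{carleman}
&\int_{\Omega_T}e^{2s\varphi}\left(s^3|y|^2+s|\nabla_{t,x}y|^2\right)\dd x\dd t+s^3\int_{\Gamma^1_T}e^{2s\varphi}|y|^2\dd S\dd t
\le C\int_{\Omega_T}e^{2s\varphi}|Py|^2\dd x\dd t\\
&\qquad+Cs\int_{\gamma^0_T}e^{2s\varphi}|\pnu y|^2\dd S\dd t+Cs\int_{\gamma^1_T}e^{2s\varphi}\left(s^2|y|^2+|\pt y|^2+|\nabla_\Gamma y|^2\right)\dd S\dd t\notag
\end{align}
for all $s\ge s_1$ and all real $y\in H^2(\Omega\times\R)$ that vanish for $|t|\ge T$ and satisfy $y=0$ on $\Gamma^0_T$ and $\pnu y+\alpha y=0$ on $\Gamma^1_T$.
\end{theorem}

\begin{remark}\label{rem:weak}
Estimate \eqref{carleman} extends to finite energy functions $y$ that are compactly supported in $|t|<T$, have $Py\in L^2$, and satisfy the boundary conditions in the variational sense. Indeed, the time mollifications of $y$ satisfy the same boundary conditions and belong to $H^2$ by elliptic regularity. Mollification in time commutes with $P$ and with the traces, so one can pass to the limit whenever the right-hand side is finite.
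\end{remark}

Let $\|\cdot\|$ be the $L^2$ norm over $\Omega\times\R$, and set
\[
\|z\|_{1,s}^2=\|\nabla_{t,x}z\|^2+s^2\|z\|^2,\qquad
\fq(z)=|\nabla_\Gamma z|^2-|\pt z|^2-s^2\left(|\nabla_\Gamma\varphi|^2-|\pt\varphi|^2\right)|z|^2 .
\]
The theorem rests on the following one-sided bound.

\begin{proposition}\label{prop:trace}
Let $(x_*,t_*)\in\Gamma\times\R$ with $\pnu\psi_0(x_*)<0$. This point has a neighborhood $\mathcal U$ in $\overline\Omega\times\R$ with the following property. For every $\varepsilon>0$ there exist $C_\varepsilon,s_\varepsilon>0$ such that
\begin{equation}\label{trace}
\int_{\Gamma\times\R}\fq(z)\dd S\dd t\le\varepsilon s^2\int_{\Gamma\times\R}|z|^2\dd S\dd t+\varepsilon\|z\|_{1,s}^2+\frac{C_\varepsilon}{s}\|e^{s\varphi}Pv\|^2,\qquad z=e^{s\varphi}v,
\end{equation}
for all $s\ge s_\varepsilon$ and all $v\in H^2(\Omega\times\R)$ compactly supported in $\mathcal U$ with $\pnu v=0$ on $\Gamma\times\R$.
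\end{proposition}

We first deduce the theorem. The proposition is proved in Sections \ref{ss:model} and \ref{ss:trace}.

\subsection{Proof of Theorem \ref{thm:carleman}}\mbox{}

\step{Step 1: Change of unknown.}
Choose $\varpi\in C^\infty(\overline\Omega)$ with $\varpi=0$ on $\Gamma$ and $\pnu\varpi=\alpha$ on $\Gamma^1$. Then $e^\varpi y$ satisfies the Neumann condition on $\Gamma^1$. The commutator $[P,e^\varpi]$ is of first order, so it is absorbed in \eqref{carleman} for large $s$. We may therefore assume $\alpha=0$.

Set $z=e^{s\varphi}y$ and $\Theta=2\lambda(\rho+\beta)\varphi$. Then $e^{s\varphi}Py=P_1z+P_2z+s\Theta z$, where
\[
P_1z=-\Box z-s^2\langle\nb\varphi,\nb\varphi\rangle z,\qquad P_2z=2s\langle\nb\varphi,\nb z\rangle+s(\Box\varphi-\Theta)z .
\]

\step{Step 2: Interior terms.}
The usual integrations by parts (see \cite{BY17,CEMZ}) give
\begin{align*}
\int_{\Omega_T}P_1z\,P_2z={}&s\int_{\Omega_T}\left[2\nb^2\varphi(\nb z,\nb z)-\Theta\langle\nb z,\nb z\rangle\right]
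+s^3\int_{\Omega_T}\left[2\nb^2\varphi(\nb\varphi,\nb\varphi)+\Theta\langle\nb\varphi,\nb\varphi\rangle\right]z^2\\
&-\frac s2\int_{\Omega_T}\Box(\Box\varphi-\Theta)\,z^2+s\int_{\Gamma_T}\left[\mathfrak B-(\Box\varphi-\Theta)z\,\pnu z+\frac12\pnu(\Box\varphi-\Theta)\,z^2\right],
\end{align*}
where
\[
\mathfrak B=\pnu\varphi\,\langle\nb z,\nb z\rangle-2\pnu z\,\langle\nb\varphi,\nb z\rangle-s^2\pnu\varphi\,\langle\nb\varphi,\nb\varphi\rangle z^2 .
\]
By \eqref{convex}, the first bracket is at least $2\lambda\varphi(\rho-\beta)|\nabla_{t,x}z|^2$. With $N=\langle\nb\psi,\nb\psi\rangle$, the second bracket is at least
\[
2(\lambda\varphi)^3\left[(\rho-\beta)|\nabla\psi_0|^2+2(\rho+\beta)N+\lambda N^2\right]\ge2(\lambda\varphi)^3\left[(\rho-\beta)|\nabla\psi_0|^2-\frac{(\rho+\beta)^2}{\lambda}\right],
\]
which is positive by \eqref{weight}. We have $z=0$ on $\Gamma^0_T$ and $\pnu z=s\,\pnu\varphi\,z$ on $\Gamma^1_T$. Hence, for some $c>0$ and all large $s$,
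\begin{equation}\label{bulk}
cs\|z\|_{1,s}^2+s\int_{\Gamma_T}\mathfrak B\le C\|e^{s\varphi}Py\|^2+Cs^2\int_{\Gamma^1_T}z^2 .
\end{equation}

\step{Step 3: Boundary terms.}
On $\Gamma^0_T$ we have $\mathfrak B=-\pnu\varphi\,|\pnu z|^2$, which is nonnegative outside $\gamma^0_T$. On $\Gamma^1_T$, with $d=-\pnu\varphi$,
\[
\mathfrak B=2s^2d^3z^2-d\,\fq(z)+sd\left(\nabla_\Gamma\varphi\cdot\nabla_\Gamma(z^2)-\pt\varphi\,\pt(z^2)\right).
\]
By \eqref{gamma}, $d>0$ on the compact set $(\Gamma^1\setminus\gamma^1)\times[-T,T]$. Choose $\chi_0,\dots,\chi_J\in C_c^\infty(\Gamma^1\times\R)$ such that $\sum\chi_i^2=1$ on $\Gamma^1_T$ and $\operatorname{supp}\chi_0\subset\gamma^1\times\R$. For $i\ge1$, we require $\operatorname{supp}\chi_i$ to lie in $\{d>0\}$ and in one of the neighborhoods given by Proposition \ref{prop:trace}. The integral of $s\chi_0^2(|\mathfrak B|+s^2z^2)$ is bounded by the last term of \eqref{carleman}.

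Let $i\ge1$ and $c_i=\chi_i\sqrt d$. Integrating by parts in the terms that contain derivatives of $z^2$, we find
\[
\int_{\Gamma^1_T}\chi_i^2\mathfrak B\ge2s^2\int_{\Gamma^1_T}\chi_i^2d^3z^2-\int_{\Gamma^1_T}\fq(c_iz)-Cs\int_{\Gamma^1_T}z^2 .
\]
Extend $c_i$ to be constant along normal geodesics near $\Gamma^1$, and multiply it by a cut-off function of the distance to $\Gamma^1$. Then $v=c_iy$ satisfies the Neumann condition, and $\|e^{s\varphi}Pv\|\le C(\|e^{s\varphi}Py\|+\|z\|_{1,s})$. Proposition \ref{prop:trace} gives
\[
s\int_{\Gamma^1_T}\fq(c_iz)\le\varepsilon s^3\int_{\Gamma^1_T}\chi_i^2d\,z^2+(C\varepsilon s+C_\varepsilon)\|z\|_{1,s}^2+C_\varepsilon\|e^{s\varphi}Py\|^2 .
\]
Insert these bounds in \eqref{bulk}, fix $\varepsilon$ small, and then take $s$ large. This bounds $s\|z\|_{1,s}^2+s^3\int_{\Gamma^1_T}z^2$ by the right-hand side of \eqref{carleman}. Returning to $y$ finishes the proof. \qed

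\subsection{A model problem on the half-line}\label{ss:model}
We write $D=-i\partial$. For $\kappa\in\R$, let $H_\kappa=-\partial_X^2-\kappa X$ on $L^2(0,\infty)$, with the Neumann condition at $X=0$. This expression is in the limit point case at infinity \cite[Theorem X.8]{RS}. Thus $H_\kappa$ is self-adjoint on the set of $V\in L^2$ with $V''+\kappa XV\in L^2$ and $V'(0)=0$. The smooth compactly supported elements of this set form a core. If $\kappa\le0$, then $H_\kappa\ge0$. For $\kappa>0$ we need the following facts on the Stark effect.

\begin{lemma}\label{lem:stark}
Let $0<\kappa'<\kappa$. Then $H_\kappa$ has purely absolutely continuous spectrum, and
\[
\lim_{\theta\to+\infty}\int_{\kappa'\theta^2}^\infty|e^{-i\theta H_\kappa}W_0|^2\dd X=\|W_0\|^2\qquad\text{for all }W_0\in L^2(0,\infty).
\]
\end{lemma}

\begin{proof}
For $\operatorname{Im}E>0$, the square integrable solution of $-V''-\kappa XV=EV$ is
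\[
V_E(X)=\operatorname{Ai}\big(e^{-i\pi/3}\kappa^{1/3}(X+E/\kappa)\big),
\]
which is entire in $E$. For real $E$, the solutions $V_E$ and $\overline{V_E}$ are independent, so $V_E'(0)\ne0$. The Weyl function $-V_E(0)/V_E'(0)$ therefore extends continuously to the real axis. This proves the first assertion.

Let $H^-$ be the Neumann realization of the same expression on $(-\infty,0)$, and $H^0$ its realization on $\R$. The resolvents of $H^-\oplus H_\kappa$ and $H^0$ differ by an operator of finite rank. By the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}, the wave operators for this pair exist and are complete. Hence $e^{-i\theta H_\kappa}W_0-e^{-i\theta H^0}W_+\to0$ in $L^2(\R)$ for some $W_+$. The Avron--Herbst formula \cite{AH77} gives
\[
|e^{-i\theta H^0}W_+|(X)=|e^{-i\theta D_X^2}W_+|(X-\kappa\theta^2).
\]
Finally, the mass of $e^{-i\theta D_X^2}W_+$ in $\{|X|\ge(\kappa-\kappa')\theta^2\}$ tends to $0$. This holds for Schwartz data, because then $\|Xe^{-i\theta D_X^2}W_+\|=O(\theta)$, and in general by density.
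\end{proof}

In the next two proofs, $\chi\in C_c^\infty([0,1))$ equals $1$ near $0$.

\begin{lemma}\label{lem:A}
For all $K,\varepsilon>0$ there exists $L\ge1$ such that
\[
E|V(0)|^2\le\varepsilon\|V\|_{L^2(0,L)}^2+L\|-V''+(E+i\omega-\kappa X)V\|_{L^2(0,L)}^2
\]
whenever $|\kappa|\le K$, $E,\omega\in\R$, $V\in H^2(0,L)$ and $V'(0)=0$.
\end{lemma}

\begin{proof}
Otherwise there are parameters $\kappa_j,E_j,\omega_j$ and functions $V_j$ on $(0,j)$ with $V_j'(0)=0$, $E_j|V_j(0)|^2=1$ and $\|V_j\|^2\le1/\varepsilon$, whose residuals $F_j=-V_j''+(E_j+i\omega_j-\kappa_jX)V_j$ tend to $0$ in norm. Let $\mu_j^2=E_j+i\omega_j$ with $\Re\mu_j>0$. Since $E_j>0$, we have $\Re\mu_j\ge|\mu_j|/\sqrt2$.

Suppose that $|\mu_j|\to\infty$ along a subsequence, and put $\Phi_j=\chi e^{-\mu_jX}$. Then
\[
\mu_jV_j(0)=\int F_j\Phi_j\dd X-\int V_j\left(-\Phi_j''+\mu_j^2\Phi_j-\kappa_jX\Phi_j\right)\dd X\longrightarrow0 .
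\]
This contradicts $E_j\le|\mu_j|^2$. So we may assume that the parameters converge. The equation bounds $V_j$ in $H^2$ on bounded intervals. A subsequence then converges locally in $C^1$ to some $V\in L^2(0,\infty)$, with $H_\kappa V=-(E+i\omega)V$ and $E|V(0)|^2=1$. Thus $H_\kappa$ has an eigenvalue with negative real part. This is impossible, by positivity if $\kappa\le0$ and by Lemma \ref{lem:stark} if $\kappa>0$.
\end{proof}

For real parameters $\sigma,\kappa,m,\omega$, the model operator is
\begin{equation}\label{model}
M=D_\theta-\partial_X^2-\kappa X+i(\omega+\sigma m\theta).
\end{equation}

\begin{lemma}\label{lem:B}
Let $b,\varepsilon>0$ and $k\in C_c^\infty(\R)$. Let $\mathcal P$ be a compact subset of $\{(\sigma,\kappa,m):\sigma>0,\ m+2b\kappa>0\}$. There exists $L\ge1$, with $\operatorname{supp}k\subset(-L,L)$, such that, on $R_L=(-L,L)\times(0,L)$,
\[
\left|\int k(\theta)U(\theta,0)\dd\theta\right|^2\le\varepsilon\int_{R_L}\frac{e^{2\sigma bX}}{1+\theta^2}|U|^2\dd\theta\dd X+L\int_{R_L}|MU|^2\dd\theta\dd X
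\]
whenever $(\sigma,\kappa,m)\in\mathcal P$, $\omega\in\R$, $U\in H^2(R_L)$ and $\partial_XU(\theta,0)=0$.
\end{lemma}

\begin{proof}
Otherwise there are parameters and functions $U_j$ on $R_j$ such that $\int k\,U_j(\theta,0)\dd\theta=1$, the weighted integrals are at most $1/\varepsilon$, and $\|M_jU_j\|\to0$. We may assume that $(\sigma_j,\kappa_j,m_j)\to(\sigma,\kappa,m)\in\mathcal P$. Let $M_j^t$ be the operator $M_j$ with $D_\theta$ replaced by $-D_\theta$. For $\Phi\in C_c^\infty(\R\times[0,\infty))$ and large $j$,
\begin{equation}\label{green}
\int U_j(\theta,0)\,\partial_X\Phi(\theta,0)\dd\theta=\iint U_j\,M_j^t\Phi-\iint(M_jU_j)\,\Phi .
\end{equation}

Suppose that $|\omega_j|\to\infty$ along a subsequence. Take $\Phi=\Phi_j=-\mu_j^{-1}k(\theta)\chi(X)e^{-\mu_jX}$, where $\mu_j^2=i\omega_j$ and $\Re\mu_j>0$. The functions $\Phi_j$ and $M_j^t\Phi_j$ have a fixed compact support and tend to $0$ in $L^2$. The left-hand side of \eqref{green} equals $1$, a contradiction.

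We may therefore assume that $\omega_j\to\omega$ and that $U_j\rightharpoonup U$ weakly in $L^2$ on bounded sets. Put $W=e^{-\omega\theta-\sigma m\theta^2/2}U$. By lower semicontinuity,
\begin{equation}\label{finite}
\int_\R\frac{e^{2\omega\theta+\sigma m\theta^2}}{1+\theta^2}\,\|e^{\sigma bX}W(\theta)\|_{L^2(0,\infty)}^2\dd\theta<\infty .
\end{equation}
In particular, $W\in L^2_{\rm loc}(\R;L^2(0,\infty))$. By \eqref{green}, $i\partial_\theta(W,V)=(W,H_\kappa V)$ for all $V$ in a core of $H_\kappa$, and hence for all $V$ in its domain. Projecting on bounded spectral intervals, we get $W(\theta)=e^{-i\theta H_\kappa}W_0$ for some $W_0\in L^2(0,\infty)$.

If $m>0$, then \eqref{finite} and conservation of mass force $W_0=0$. If $m\le0$, then $\kappa>0$, and we choose $\kappa'\in(0,\kappa)$ with $m+2b\kappa'>0$. By Lemma \ref{lem:stark},
\[
\|e^{\sigma bX}W(\theta)\|^2\ge\tfrac12e^{2\sigma b\kappa'\theta^2}\|W_0\|^2\quad\text{for large }\theta,
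\]
so \eqref{finite} again forces $W_0=0$. Thus $U=0$. Taking $\Phi=k(\theta)X\chi(X)$ in \eqref{green} and passing to the limit gives $1=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trace}}\label{ss:trace}
The norm and the inner product of $L^2(\R^n)$ are denoted by $|\cdot|_0$ and $(\cdot,\cdot)_0$. We use three standard tools \cite{Ma02,Zw12}. Below, $\Op$ is the semiclassical Weyl quantization, and $e,e'$ are real symbols that are bounded together with all their derivatives.

(a) The operator $\Op(e)$ is self-adjoint and bounded uniformly in $h$, and $\frac ih[\Op(e),\Op(e')]=\Op(\{e,e'\})+O(h)$ in operator norm.

(b) The FBI transform $\cT:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry. Its value at each point $\zeta\in\R^{2n}$ is a bounded linear functional, and $\cT^*e\cT=\Op(e)+O(h)$. Expanding the square, one deduces
\begin{equation}\label{fbi}
\|\cT\Op(e)w-e\,\cT w\|_{L^2(\R^{2n})}\le Ch^{1/2}|w|_0 .
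\end{equation}

(c) Let $S,S'$ be bounded operators with $S$ self-adjoint, and let $\Phi'(E)=\int e^{i\theta E}k(\theta)\dd\theta$ with $k\in L^1$. Then $\|[\Phi(S),S']\|\le\|k\|_{L^1}\|[S,S']\|$, because $\|[e^{i\theta S},S']\|\le|\theta|\,\|[S,S']\|$.

\step{Step 1: Normal coordinates.}
Let $r$ be the distance to $\Gamma$. Choose coordinates $x'$ on $\Gamma$ near $x_*$ in which $\mathrm dS=\mathrm dx'$, and extend them along normal geodesics. Put $Y=(t,x')\in\R^n$, and let $Y_*$ correspond to $(x_*,t_*)$. Up to first order terms, $P=-\partial_r^2+p(r,Y,D_Y)$, where $p(r,Y,\eta)$ is a real quadratic form in $\eta$. Define
\[
\varphi_0(Y)=\varphi(0,Y),\qquad a=\{p,\varphi_0\}=\partial_\eta p\cdot\nabla\varphi_0,\qquad\kappa=-\partial_rp|_{r=0},\qquad m=\{p,a\}|_{r=0}.
\]
Suppose that $p(0,Y,\eta)=0$ and $\eta\ne0$. The Hamiltonian curve of $\xi^2+p$ through $(r,\xi,Y,\eta)=(0,0,Y,\eta)$ projects to a null geodesic with $\dot r=0$ and $\ddot r=2\kappa$ at that point. The second derivative of $\varphi$ along it equals $m+2\kappa\,\partial_r\varphi$, and it is positive by \eqref{convex}. Moreover, $\partial_r\varphi(0,Y_*)>0$.

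Fix $b>0$ slightly smaller than $\partial_r\varphi(0,Y_*)$. By continuity, there are $r_0,\delta_0>0$ and open neighborhoods $\mathcal V_0\Subset\mathcal V_1\Subset\mathcal V_2$ of $Y_*$ such that $\varphi(r,Y)\ge\varphi_0(Y)+br$ on $[0,r_0]\times\mathcal V_2$, and
\begin{equation}\label{Z}
m+2b\kappa>0\quad\text{on the compact set}\quad Z=\left\{(Y,\eta):Y\in\overline{\mathcal V_2},\ \tfrac14\le|\eta|\le4,\ |p(0,Y,\eta)|\le\delta_0\right\}.
\end{equation}
We take $\mathcal U=[0,r_0)\times\mathcal V_0$, which does not depend on $\varepsilon$. Outside a neighborhood of $[0,r_0]\times\overline{\mathcal V_2}$, we cut off $\varphi_0$ and the coefficients of $p$, so that they become smooth and compactly supported.

Set $u=e^{s\varphi_0}v$. From now on, $\|\cdot\|$ is the norm of $L^2((0,\infty)\times\R^n)$, and $\|u\|_*=\|e^{sbr}u\|$. We have $u=z$ at $r=0$, and $\|\nabla_Yu\|_*+s\|u\|_*\le C\|z\|_{1,s}$. Furthermore,
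\[
-\partial_r^2u+Q(r)u+isA(r)u=F_0,\qquad\partial_ru(0)=0,\qquad\|F_0\|\le C\left(\|e^{s\varphi}Pv\|+\|z\|_{1,s}\right),
\]
where $Q(r)=p^w(r,Y,D_Y)-s^2p(r,Y,\nabla\varphi_0)$ and $A(r)=a^w(r,Y,D_Y)$ are defined by Weyl quantization. The left-hand side of \eqref{trace} equals $(Q(0)u(0),u(0))_0+O(|u(0)|_0^2)$.

\step{Step 2: Dyadic decomposition and scaling.}
Let $\Lambda_j=2^js$. Take real Littlewood--Paley multipliers $\Pi_j$ in $Y$ with $\sum_{j\ge0}\Pi_j^2=1$. The symbol of $\Pi_0$ is supported in $\{|\eta|\le2s\}$, and that of $\Pi_j$, $j\geq1$, in $\{\Lambda_j/2\le|\eta|\le2\Lambda_j\}$. Put $u_j=\Pi_ju$ and $F_j=(-\partial_r^2+Q+isA)u_j$. We apply the symbolic calculus with large parameter $s$ to the $\ell^2$-valued symbol of $(\Pi_j)_j$. It gives
\[
\sum_j\|F_j\|^2\le C\left(\|e^{s\varphi}Pv\|^2+\|z\|_{1,s}^2\right),\qquad\sum_j\Lambda_j^2\|u_j\|_*^2\le C\|z\|_{1,s}^2 .
\]
The operator $Q(0)-\sum_j\Pi_jQ(0)\Pi_j=\frac12\sum_j[\Pi_j,[\Pi_j,Q(0)]]$ is bounded on $L^2$, uniformly in $s$. Since $u(0)$ is supported in $\mathcal V_0$, we also have $\sum_j\Lambda_j^{4/3}|\mathbf 1_{\mathcal V_1^c}u_j(0)|_0^2\le C|u(0)|_0^2$. It therefore suffices to prove, for $s\ge s_\varepsilon$ and all $j$, that
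\begin{equation}\label{onefreq}
(Q(0)u_j(0),u_j(0))_0\le\varepsilon s^2|u_j(0)|_0^2+\varepsilon\Lambda_j^2\|u_j\|_*^2+\frac{C_\varepsilon}s\|F_j\|^2+C_\varepsilon\Lambda_j^{4/3}|\mathbf 1_{\mathcal V_1^c}u_j(0)|_0^2 .
\end{equation}
Indeed, after summation, the extra terms $C_\varepsilon s^{-1}\|z\|_{1,s}^2$ and $C_\varepsilon|u(0)|_0^2$ are admissible in \eqref{trace} for large $s$. Here and below, $\varepsilon\in(0,1)$, and fixed multiples of $\varepsilon$ are renamed $\varepsilon$.

Fix $j$ and set
\[
h=\Lambda_j^{-1}\le s^{-1},\qquad\sigma=sh^{2/3},\qquad r=h^{2/3}X,\qquad w(X)=u_j(r).
\]
Let $\vartheta\in C_c^\infty(\R^n)$ be real and equal to $1$ for $|\eta|\le5$. Define the bounded self-adjoint operators
\[
\cQ(X)=h^{-2/3}\Op\big(\vartheta p(r,\cdot)\big)-\sigma^2p(r,Y,\nabla\varphi_0),\qquad\cG(X)=h^{-1/3}\Op\big(\vartheta a(r,\cdot)\big),
\]
and write $\cQ=\cQ(0)$, $\cG=\cG(0)$. Inserting $\vartheta$ changes the action of these operators on $w(X)$ only by $O(h^\infty)|w(X)|_0$, which is harmless in \eqref{onefreq}. Thus
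\begin{equation}\label{scaled}
-w''+\cQ(X)w+i\sigma\cG(X)w=F,\qquad w'(0)=0,
\end{equation}
where $F=h^{4/3}F_j$ up to this error. Norms are now taken with respect to $\mathrm dX\dd Y$, and $\|w\|_*=\|e^{\sigma bX}w\|$. Inequality \eqref{onefreq} becomes
\begin{equation}\label{goal}
(\cQ w(0),w(0))_0\le\varepsilon\sigma^2|w(0)|_0^2+\varepsilon\|w\|_*^2+\frac{C_\varepsilon}\sigma\|F\|^2+C_\varepsilon|\mathbf 1_{\mathcal V_1^c}w(0)|_0^2 .
\end{equation}
Since $\sigma h^{1/3}\le1$, tool (a) yields, with $C$ independent of $\sigma$ and $h$,
\begin{equation}\label{bounds}
\|\cQ(X)-\cQ\|+\sigma\|\cG(X)-\cG\|\le CX,\qquad\|[\cQ,\cG]\|\le C .
\end{equation}
We shall prove \eqref{goal} separately for large, small and intermediate values of $\sigma$.

\step{Step 3: Elliptic estimate and large $\sigma$.}
We claim that there are $c_0,C>0$ such that, if $\mu>0$ and $\sigma\le c_0\mu^2$, then
\begin{equation}\label{elliptic}
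\big((\cQ-\mu)_+w(0),w(0)\big)_0\le C\mu^{-1/2}\left[\|F\|^2+\left(\frac1\sigma+\frac\sigma\mu\right)^2\|w\|_*^2\right].
\end{equation}
Let $\Phi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $w_1=\Phi(\cQ/\mu)w$ and $F_1=-w_1''+\cQ w_1+i\sigma\cG w_1$. By \eqref{scaled}, \eqref{bounds}, (c) and the bound $Xe^{-\sigma bX}\le C/\sigma$,
\[
\|F_1\|\le\|F\|+C\left(\frac1\sigma+\frac\sigma\mu\right)\|w\|_* .
\]
Let $R=(\cQ^2+\mu^2)^{1/4}\ge\mu^{1/2}$. The derivative of $(E^2+1)^{1/4}$ is a symbol of order $-\frac12$, so its Fourier transform is integrable. Hence $\|[R,\cG]\|\le C\mu^{-1/2}$ by (c). On the spectral support of $w_1$ we have $\cQ\ge R^2/\sqrt5$. Pairing $F_1$ with $Rw_1$ and using $w_1'(0)=0$, we get
\[
\|R^{1/2}w_1'\|^2+\left(\frac1{\sqrt5}-\frac{C\sigma}{\mu^2}\right)\|R^{3/2}w_1\|^2\le\Re(F_1,Rw_1)\le\mu^{-1/4}\|F_1\|\,\|R^{3/2}w_1\| .
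\]
If $c_0$ is small, it follows that
\[
|Rw_1(0)|_0^2\le2\|R^{1/2}w_1'\|\,\|R^{3/2}w_1\|\le C\mu^{-1/2}\|F_1\|^2 .
\]
Since $(\cQ-\mu)_+\le R^2\Phi(\cQ/\mu)^2$, this proves \eqref{elliptic}.

Now take $\mu=\varepsilon\sigma^2$ and use $\cQ\le\mu+(\cQ-\mu)_+$. The coefficients of $\|F\|^2$ and $\|w\|_*^2$ in \eqref{elliptic} are then at most $C\varepsilon^{-1/2}\sigma^{-1}$ and $C\varepsilon^{-5/2}\sigma^{-3}$. Hence there is $\sigma_1=\sigma_1(\varepsilon)\ge1$ such that \eqref{goal} holds for $\sigma\ge\sigma_1$. For $j=0$ we have $\sigma=s^{1/3}$, so this case is covered once $s\ge\sigma_1^3$. In the remaining steps, $j\ge1$ and $\sigma\le\sigma_1$, and constants may depend on $\sigma_1$.

\step{Step 4: The auxiliary time.}
Redefine $\kappa=-\partial_r(\vartheta p)|_{r=0}$ and $m=\{\vartheta p,\vartheta a\}|_{r=0}$. These are bounded symbols, and their values on $Z$ are unchanged. Let $L\ge1$. For $0\le X\le L$, Taylor's formula and (a) give, in operator norm,
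\[
\cQ(X)=\cQ-X\Op(\kappa)+O(h^{2/3}),\qquad\cG(X)=\cG+O(h^{1/3}),\qquad i[\cQ,\cG]=\Op(m)+O(h^{2/3}).
\]
Also, $[\cQ,\Op(e)]=O(h^{1/3})$ for every symbol $e$ as in (a). Integrating the Heisenberg equation, we find for $|\theta|\le L$
\[
e^{i\theta\cQ}\Op(\kappa)e^{-i\theta\cQ}=\Op(\kappa)+O(h^{1/3}),\qquad e^{i\theta\cQ}\cG e^{-i\theta\cQ}=\cG+\theta\Op(m)+O(h^{1/3}).
\]
For $\zeta=(Y,\eta)\in\R^{2n}$, define
\[
U(\theta,X,\zeta)=\big[\cT e^{i\theta\cQ}w(X)\big](\zeta).
\]
For each $\zeta$, this function is smooth in $\theta$ with values in $H^2(0,L)$, and $\partial_XU=0$ at $X=0$. For every $\theta$,
\begin{equation}\label{conserved}
\int|U(\theta,X,\zeta)|^2\dd\zeta=|w(X)|_0^2,\qquad\int(D_\theta U\,\overline U)(\theta,0,\zeta)\dd\zeta=(\cQ w(0),w(0))_0 .
\end{equation}
Let $M_\zeta$ be the operator \eqref{model} with parameters $\sigma$, $\kappa(\zeta)$, $m(\zeta)$ and $\omega(\zeta)=\sigma h^{-1/3}(\vartheta a)(0,\zeta)$. Apply $\cT e^{i\theta\cQ}$ to \eqref{scaled}. The term $\cQ w$ becomes $D_\theta U$, and \eqref{fbi} replaces the other operators by their symbols. The largest error comes from $\cG$ and is $O(h^{-1/3}h^{1/2})=O(h^{1/6})$. Therefore
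\begin{equation}\label{lift}
\int_{\R^{2n}}\int_0^L|M_\zeta U(\theta,X,\zeta)|^2\dd X\dd\zeta\le2\|F\|^2+C_Lh^{1/3}\|w\|^2,\qquad|\theta|\le L .
\end{equation}
The parameter $\omega(\zeta)$ is not bounded as $h\to0$, but Lemmas \ref{lem:A} and \ref{lem:B} are uniform in $\omega$.

\step{Step 5: Small $\sigma$.}
Let $L$ be given by Lemma \ref{lem:A} with $K=1+\sup|\kappa|$. Fix a real $\varrho_0\in C_c^\infty(-1,1)$ with $\|\varrho_0\|_{L^2}=1$, and put $\varrho(\theta)=N^{-1/2}\varrho_0(\theta/N)$, where $N\ge L$. For fixed $\zeta$, apply Lemma \ref{lem:A} to the Fourier transform of $\varrho U$ in $\theta$, and integrate in the dual variable $E$. By Plancherel's theorem,
\[
\Re\int\varrho^2(D_\theta U\,\overline U)(\theta,0)\dd\theta\le\varepsilon\|\varrho U\|^2+L\|\varrho M_\zeta U-i\varrho'U-i\sigma m\theta\varrho U\|^2,
\]
where the norms are those of $L^2(\R\times(0,L))$. Now integrate in $\zeta$, using \eqref{conserved} and \eqref{lift} with $N$ in place of $L$. This gives
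\[
(\cQ w(0),w(0))_0\le\left[\varepsilon+CL\left(N^{-2}+\sigma^2N^2\right)+3LC_Nh^{1/3}\right]\|w\|^2+6L\|F\|^2 .
\]
We choose first $N$ large, then $\sigma_0=\sigma_0(\varepsilon)\in(0,1]$ small, and finally $s_\varepsilon$ large. The bracket is then at most $2\varepsilon$ for $\sigma\le\sigma_0$, which proves \eqref{goal} in this range.

\step{Step 6: Intermediate $\sigma$.}
Let $\sigma_0\le\sigma\le\sigma_1$. Fix $\mu=\mu(\varepsilon)$ so large that \eqref{elliptic} applies, with right-hand side at most $\|F\|^2+\varepsilon\|w\|_*^2$. Choose $k\in C_c^\infty(\R)$ such that $\widehat k(E)=\int k(\theta)e^{i\theta E}\dd\theta$ satisfies $|\widehat k|^2\ge2\mu$ on $[0,2\mu]$. Then $E\le2(E-\mu)_++|\widehat k(E)|^2$ for all real $E$. So it remains to bound $|w_\flat|_0^2=\|\cT w_\flat\|^2$, where
\[
w_\flat=\widehat k(\cQ)w(0),\qquad\cT w_\flat(\zeta)=\int k(\theta)U(\theta,0,\zeta)\dd\theta .
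\]
By \eqref{Z}, Lemma \ref{lem:B} applies with $\mathcal P=[\sigma_0,\sigma_1]\times\{(\kappa(\zeta),m(\zeta)):\zeta\in Z\}$. We integrate its conclusion over $Z$. By \eqref{conserved} and \eqref{lift},
\begin{equation}\label{onZ}
\int_Z|\cT w_\flat|^2\dd\zeta\le\pi\varepsilon\|w\|_*^2+C_\varepsilon\|F\|^2+C_\varepsilon h^{1/3}\|w\|^2 .
\end{equation}

The complement of $Z$ is covered by three sets. On the first, $|\eta|\le4$ and $|p(0,\zeta)|>\delta_0$. We have $\Op(\vartheta p(0,\cdot))=h^{2/3}\cQ+O(h^{2/3})$, and $E\widehat k(E)$ is bounded. By \eqref{fbi}, the $L^2$ norm of $\cT w_\flat$ on this set is at most $C_\varepsilon h^{1/2}|w(0)|_0$.

The other two sets are $\{Y\notin\overline{\mathcal V_2}\}$ and $\{|\eta|\notin[\frac14,4]\}$. For any symbol $e$ as in (a), tool (c) and \eqref{fbi} give
\[
\|e\,\cT w_\flat\|\le C_\varepsilon|\Op(e)w(0)|_0+C_\varepsilon h^{1/3}|w(0)|_0 .
\]
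For the second set, take $e=e(Y)$ equal to $0$ on $\mathcal V_1$ and to $1$ outside $\mathcal V_2$. For the third, take $e=e(\eta)$ equal to $0$ for $|\eta|\in[\frac12,2]$ and to $1$ for $|\eta|\notin[\frac14,4]$. In the latter case $\Op(e)w(0)=0$, because $j\ge1$. Altogether,
\begin{equation}\label{offZ}
\int_{\R^{2n}\setminus Z}|\cT w_\flat|^2\dd\zeta\le C_\varepsilon h^{2/3}|w(0)|_0^2+C_\varepsilon|\mathbf 1_{\mathcal V_1^c}w(0)|_0^2 .
\end{equation}
For large $s$ we have $C_\varepsilon h^{1/3}\le\varepsilon\sigma_0^2$. Then \eqref{onZ} and \eqref{offZ} imply \eqref{goal}. All values of $\sigma$ are now covered, and the proposition follows. \qed

\section{Lipschitz stability for the inverse source problem}\label{sec4}

In this section $B=0$ and $q=q(x)$. As in \cite{CEMZ}, the unknown source belongs to the class
\[
\mathcal S(C_0)=\left\{f\in H^1(0,T;L^2(\Omega)):|\pt f(x,t)|\le C_0|f(x,0)|\ \text{ a.e.}\right\}.
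\]
Define
\[
T_*=\rho^{-1/2}\Big(\max_{\overline\Omega}\psi_0-\min_{\overline\Omega}\psi_0\Big)^{1/2}.
\]

\begin{theorem}\label{thm:stab}
Assume \eqref{hyp} and \eqref{gamma}. Let $T>T_*$ and $C_0,C_1>0$. There exists $C>0$ such that, if $\|q\|_\infty\le C_1$ and $f\in\mathcal S(C_0)$, the solution of \eqref{sys} with zero initial data satisfies
\[
\|f\|_{L^2(\Omega\times(0,T))}\le C\,\cO_{(0,T)}(\pt y).
\]
\end{theorem}

\begin{remark}
For a strictly star-shaped rigid obstacle, the right-hand side is $C\|\pt\pnu y\|_{L^2(\gamma^0\times(0,T))}$. Thus the stability result of \cite{CEMZ} has a counterpart without any surface dynamics and without convexity of the obstacle.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We use the Bukhgeim--Klibanov method \cite{BK81} in the form given in \cite{IY01}. Since $T>T_*$, we can choose $\beta<\rho$ with $\beta T^2>\max\psi_0-\min\psi_0$. Then there are $\delta\in(0,T/2)$ and $\varphi_1>\varphi_2$ such that
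\begin{equation}\label{gap}
\varphi\ge\varphi_1\quad\text{for }|t|\le\delta,\qquad\varphi\le\varphi_2\quad\text{for }T-\delta\le|t|\le T .
\end{equation}
Let $\chi\in C_c^\infty(-T,T)$ be even and equal to $1$ for $|t|\le T-\delta$. Write $f_0=f(\cdot,0)$.

The function $z=\pt y$ is the finite energy solution with source $\pt f$ and initial data $(0,f_0)$. By \eqref{energy}, its energy is at most $C\|f_0\|_{L^2(\Omega)}^2$. We extend $z$ and $\pt f$ as odd functions of $t$, which preserves the equation. The function $v=\chi z$ satisfies
\[
Pv+qv=\chi\pt f+2\chi'\pt z+\chi''z .
\]
Apply Theorem \ref{thm:carleman} and Remark \ref{rem:weak} to $v$, and absorb the potential. For large $s$, we find that $\|e^{s\varphi}Pv\|^2$ and the left-hand side of \eqref{carleman} for $v$ are both bounded by a constant times
\[
\mathcal R=\int_0^T\int_\Omega e^{2s\varphi}|f_0|^2\dd x\dd t+e^{2s\varphi_2}\|f_0\|_{L^2(\Omega)}^2+e^{Cs}\cO_{(0,T)}(\pt y)^2 .
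\]
Consider the weighted energy
\[
I(t)=\int_\Omega e^{2s\varphi}|\nabla_{t,x}v|^2\dd x+\int_{\Gamma^1}\alpha e^{2s\varphi}|v|^2\dd S .
\]
We have $I(T)=0$ and $I(0)=\int_\Omega e^{2s\varphi(x,0)}|f_0|^2\dd x$. Green's formula, justified by time mollification, gives
\[
|I'(t)|\le\int_\Omega e^{2s\varphi}\left(|Pv|^2+Cs|\nabla_{t,x}v|^2\right)\dd x+Cs\int_{\Gamma^1}e^{2s\varphi}|v|^2\dd S .
\]
Hence $I(0)\le C\mathcal R$. Since $\varphi(x,0)-\varphi(x,t)\ge ct^2$ on $\Omega_T$, the first term of $\mathcal R$ is at most $Cs^{-1/2}I(0)$. By \eqref{gap}, the second is at most $e^{-2s(\varphi_1-\varphi_2)}I(0)$. Fixing $s$ large, we obtain $\|f_0\|_{L^2(\Omega)}\le C\cO_{(0,T)}(\pt y)$. We conclude with the bound $|f(x,t)|\le(1+C_0T)|f_0(x)|$.
\end{proof}

\section{Boundary observability and controllability}\label{sec5}

We now allow $B$ and $q$ to be arbitrary bounded functions of $(x,t)$.

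\begin{theorem}\label{thm:obs}
Assume \eqref{hyp} and \eqref{gamma}, and let $T>2T_*$. There exists $C>0$, independent of $B$ and $q$, such that every finite energy solution of \eqref{sys} with $f=0$ satisfies
\[
\|y(0)\|_{H^1(\Omega)}+\|\pt y(0)\|_{L^2(\Omega)}\le\exp\left(C\big(1+\|B\|_\infty^2+\|q\|_\infty^{2/3}\big)\right)\cO_{(0,T)}(y).
\]
\end{theorem}

\begin{proof}
Translate the time interval to $I=(-T/2,T/2)$. Choose $\beta$, $\delta$, $\varphi_1$, $\varphi_2$ and $\chi$ as in \eqref{gap}, with $T/2$ in place of $T$. Put $K=1+\|B\|_\infty^2+\|q\|_\infty^{2/3}$. When \eqref{carleman} is applied to $\chi y$, the lower order terms are absorbed as soon as $s\ge CK$. For such $s$ we may assume $s^2\ge1+\|q\|_\infty$. The commutators with $\chi$ are supported where $\varphi\le\varphi_2$. Therefore
\[
e^{2s\varphi_1}\int_{-\delta}^\delta\mathsf E(t)\dd t\le CKe^{2s\varphi_2}\int_I\mathsf E(t)\dd t+e^{Cs}\cO_I(y)^2 .
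\]
By \eqref{energy}, $\mathsf E(t)\le e^{CK}\mathsf E(t')$ for all $t,t'\in\overline I$. Taking $s$ equal to a large multiple of $K$, we absorb the first term on the right and obtain the result.
\end{proof}

\begin{remark}
The dependence on $\|q\|_\infty^{2/3}$ is the one known for the Dirichlet problem \cite{DZZ08}. The boundary measurement on $\gamma^1$ can be replaced by the $H^1$ norm of $y$ on $\mathcal W\times(0,T)$, where $\mathcal W$ is a neighborhood of $\overline{\gamma^1}$ in $\overline\Omega$. To see this, apply \eqref{carleman} to $(1-\chi_1)\chi y$, where $\chi_1=\chi_1(x)$ is supported in $\mathcal W$, equals $1$ near $\overline{\gamma^1}$, and satisfies $\pnu\chi_1=0$. Then add the weighted norm of $\chi_1\chi y$ to both sides.
\end{remark}

Suppose that $\pnu\psi_0<0$ on $\Gamma^1$, so that we can take $\gamma^1=\varnothing$. Consider the controlled system
\begin{equation}\label{ctrl}
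\begin{cases}
\pt^2y-\Delta y+q(x,t)y=0,&\text{in }\Omega\times(0,T),\\
\pnu y+\alpha y=0,&\text{on }\Gamma^1\times(0,T),\\
y=\mathbf 1_{\gamma^0}v,&\text{on }\Gamma^0\times(0,T),\\
(y(0),\pt y(0))=(y_0,y_1),&\text{in }\Omega,
\end{cases}
\end{equation}
whose solution is defined by transposition. Its adjoint is \eqref{sys} with $B=0$ and $f=0$. The Hilbert Uniqueness Method \cite{Li88} turns Theorem \ref{thm:obs} into the following statement.

\begin{theorem}\label{thm:ctrl}
Assume \eqref{hyp}, $\pnu\psi_0<0$ on $\Gamma^1$, and $T>2T_*$. For all $q\in L^\infty(\Omega\times(0,T))$ and $(y_0,y_1)\in L^2(\Omega)\times\mathcal E'$, there is a control $v\in L^2(\gamma^0\times(0,T))$ such that the solution of \eqref{ctrl} satisfies $y(T)=\pt y(T)=0$, and
\[
\|v\|_{L^2(\gamma^0\times(0,T))}\le\exp\left(C\big(1+\|q\|_\infty^{2/3}\big)\right)\|(y_0,y_1)\|_{L^2(\Omega)\times\mathcal E'} .
\]
\end{theorem}

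\section{Open problems}\label{sec6}

\subsection*{Open problem 6.1}
Lemmas \ref{lem:A} and \ref{lem:B} are proved by compactness. Consequently, the constants in \eqref{carleman} are not explicit in the geometry or in $\lambda$. We have also assumed that the boundary and the metric are smooth. It would be useful to have a quantitative version of Proposition \ref{prop:trace}, and to know the minimal regularity it requires.

\subsection*{Open problem 6.2}
Our proof needs the strict inequality $\pnu\psi_0<0$ on the unobserved Neumann boundary, while \cite{LTZ00} treats the case $\pnu\psi_0=0$. We do not know whether the interior terms of \eqref{carleman} remain controlled under the sole assumption $\pnu\psi_0\le0$ on $\Gamma^1\setminus\gamma^1$.

\end{document}
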